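\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\qw}{{\mathcal W}_q}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\tM}{\tilde M}
\newcommand{\tN}{\tilde N}
\newcommand{\qb}[2]{\binom{#1}{#2}_{\!p}}

\begin{document}

\title[]{Tetrahedron equation for quantized six-vertex models\\ and the $q$-Pascal rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}{\bf Abstract}\end{center}

We give a short proof of the theorem of Kuniba, Matsuike and Yoneyama
that determines the solutions of $RLLL=LLLR$ for eleven combinations of
$q$-Weyl and $q$-oscillator representations.
Over the $q$-Weyl algebra, the 18 component equations are shown to be equivalent to
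two conservation laws and four three-term relations.
For three basic types these are first order recursions or $q$-Pascal rules,
so existence and uniqueness are read off together.
The other eight solutions follow by reflection, restriction and change of representation.

\section{Introduction}

The $RLLL$ relation
\begin{align}\label{rlll}
R_{456}L^C_{236}L^B_{135}L^A_{124}=L^A_{124}L^B_{135}L^C_{236}R_{456}
\end{align}
is a form of the tetrahedron equation \cite{Zam80} in which the two sides of a Yang-Baxter equation
are intertwined by an operator $R$.
Kuniba, Matsuike and Yoneyama \cite{KMY} studied it for a six-vertex model with weights in the $q$-Weyl algebra.
Each of the letters A, B, C selects one of three representations, called Z, X and O.
Their main result determines all the solutions for the types
\[
\text{ZZZ;\quad XXZ, ZXX, XZX;\quad OZZ, ZZO, ZOZ;\quad OOZ, ZOO, OZO;\quad OOO.}
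\]
The solution space has dimension four for ZZZ, two for the types containing X, and one for the others,
subject to an integrality condition for OOZ, ZOO and OZO.
The elements of $R$ are explicit products or terminating $q$-series.

This paper gives a simpler proof of the whole result.
In \cite{KMY}, existence is proved type by type by substituting a formula into 18 recursion relations,
a calculation which is not displayed.
The case OOO is quoted there from earlier work \cite{KV94,BS06,Ku22}.
Later, Inoue, Kuniba, Sun, Terashima and Yagi \cite{IKSTY} used a quantum cluster algebra to construct
an operator solution containing four quantum dilogarithms,
and recovered the solutions of types OOO and ZZZ from its matrix elements.
Here we first show, once for all types in X and Z, that most of the 18 equations are redundant
(Proposition \ref{pr:red}).
What remains is solved by a $2\times 2$ linear system.
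No series is ever substituted into a recursion relation, and no result from the literature is assumed.

Several ingredients have precedents.
The passage from a free fermion Yang-Baxter equation to $3\times3$ matrices is due to Korepanov
in the classical case; see \cite{KKS98}.
Our quantum version uses Manin's description of quantum minors by an exterior algebra \cite{Man88}.
It is close to the link with $A_q(sl_3)$ known for OOO \cite{KO12,Ku22} and,
with constrained parameters, for ZZZ \cite[Sec.~5]{KMY}.
Quantum minors were used to control the OOO intertwiner in \cite{KOY13}.
Our six relations are a recombination of those used in \cite{KMY} for the uniqueness in type ZZZ;
the new point is that they are also sufficient.
The Fourier duality of Z and X, and the limits from XXZ to OOZ and from XZX to OZO,
are mentioned at a formal level in \cite{KMY}.
Binomial sums and operator-valued formulas for OOO can be found in \cite{Ku15}.

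Section \ref{sec:6v} fixes the notation and proves the reduction.
Section \ref{sec:ZX} solves the types without O, and Section \ref{sec:ZO} deduces those with O.
Section \ref{sec:dis} is a summary.

\section{Quantized six-vertex models}\label{sec:6v}

All parameters are nonzero complex numbers, and $q$ is not a root of unity.
Put $p=q^2$. Define $(z)_n=(z;p)_n$ for $n\in\Z$ by $(z)_0=1$ and $(z)_{n+1}=(1-zp^n)(z)_n$.
Thus $(1)_n=0$ for $n>0$ and $1/(p)_n=0$ for $n<0$.
The symbol $\qb{l}{n}$ means $(p)_l/((p)_n(p)_{l-n})$ if $0\le n\le l$, and $0$ otherwise.

\subsection{3D $L$ operator}

The $q$-Weyl algebra $\qw$ is generated by $X^{\pm1},Z^{\pm1}$ with $XZ=qZX$.
It has two faithful representations on $F=\bigoplus_{n\in\Z}\C|n\rangle$:
\[
\pi_Z:\ X|n\rangle=|n-1\rangle,\ \ Z|n\rangle=q^n|n\rangle,\qquad
\pi_X:\ X|n\rangle=q^n|n\rangle,\ \ Z|n\rangle=|n+1\rangle.
\]
Given parameters $r,s,t,w$, put $u=tw$ and $Y=Z^{-1}(rs-tuX^2)$. Then
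\begin{align}\label{xyz}
XZ=qZX,\quad YX=qXY,\quad ZY=rs-tuX^2,\quad YZ=rs-q^2tuX^2.
\end{align}
Let $V=\C v_0\oplus\C v_1$ and $\LL(v_i\otimes v_j)=\sum_{a,b}\LL^{ab}_{ij}\,v_a\otimes v_b$, with the nonzero weights
\[
\LL^{00}_{00}=r,\quad \LL^{11}_{11}=s,\quad \LL^{10}_{10}=uX,\quad \LL^{01}_{01}=-qtX,\quad
\LL^{10}_{01}=Z,\quad \LL^{01}_{10}=Y.
\]
Its images under $\pi_Z$ and $\pi_X$ are $L^Z$ and $L^X$.
At the {\em oscillator point} $(r,s,t,u)=(1,1,\mu^{-1},\mu)$ we have $\pi_X(Y)|0\rangle=0$,
so $X,Y,Z$ preserve $F_+=\bigoplus_{n\ge0}\C|n\rangle$.
The restriction of $L^X$ to $F_+$ is $L^O$.

\subsection{$RLLL$ relation}

We call the spaces $4,5,6$ in (\ref{rlll}) the {\em legs} $1,2,3$, and label operators and parameters by their leg.
The unknown $R$ is an arbitrary matrix $R^{a,b,c}_{i,j,k}=\langle a,b,c|R|i,j,k\rangle$.
As $X,Y,Z$ are band matrices, it can be multiplied by them on either side.
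On a leg with indices $a,i$ the rules are
\begin{align}\label{dic}
\begin{array}{c|cccc}
 & XR & ZR & RX & RZ\\ \hline
\text{Z} & R^{a+1} & q^aR & R_{i-1} & q^iR\\
\text{X, O} & q^aR & R^{a-1} & q^iR & R_{i+1}
\end{array}
\end{align}
Here and below only the shifted indices are shown. On a leg of type O, $R^{-1}=0$.

The product $\LL_{236}\LL_{135}\LL_{124}$ preserves the number of $v_1$'s in $V^{\otimes3}$.
On the states $100,010,001$ its matrix is
\begin{align}\label{M}
M=\begin{pmatrix}
r_3u_1u_2X_1X_2 & r_3u_2Z_1X_2 & r_1r_3Z_2\\
r_2u_3Y_1X_3+u_1X_1Y_2Z_3 & Z_1Y_2Z_3-qr_2t_1u_3X_1X_3 & -qr_1t_2X_2Z_3\\
r_2Y_1Y_3-qu_1t_3X_1Y_2X_3 & -q(r_2t_1X_1Y_3+t_3Z_1Y_2X_3) & q^2r_1t_2t_3X_2X_3
\end{pmatrix}.
\end{align}
Its matrix $N$ on the states $011,101,110$ results from replacing the symbols
$r\to s$, $u\leftrightarrow-qt$, $Y\leftrightarrow Z$.
The matrices $\tM,\tN$ of $\LL_{124}\LL_{135}\LL_{236}$ are the transposes of $M,N$ with $Y\leftrightarrow Z$.
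In particular
\begin{equation}\label{N}
\begin{aligned}
N_{11}&=q^2s_3t_1t_2X_1X_2, & \tN_{11}&=N_{11},\\
N_{21}&=-q(s_2t_3Z_1X_3+t_1X_1Z_2Y_3),\qquad & \tN_{21}&=-qs_3t_2Z_1X_2,\\
N_{31}&=s_2Z_1Z_3-qt_1u_3X_1Z_2X_3, & \tN_{31}&=s_1s_3Z_2,\\
N_{32}&=s_2u_1X_1Z_3+u_3Y_1Z_2X_3, & \tN_{32}&=s_1u_2X_2Z_3.
\end{aligned}
\end{equation}
For an entry $A$ of $M$ or $N$, write $\partial A=RA-\tilde AR$.
The relation (\ref{rlll}) consists of the 18 equations $\partial M=\partial N=0$.

\begin{lemma}\label{le:ext}
For every type, $\partial M=0$ implies $\partial N=0$.
Moreover, with $\rho=r_1r_2r_3$, both $(M,N)$ and $(\tM,\tN)$ satisfy
\begin{align}
M_{2\beta}M_{13}-qM_{1\beta}M_{23}&=\rho N_{3,3-\beta} &&(\beta=1,2),\label{minor}\\
N_{11}M_{1\beta}-qN_{21}M_{2\beta}+q^2N_{31}M_{3\beta}&=q^2\rho s_1s_2s_3\,\delta_{\beta1} &&(\beta=1,2,3).\label{lap}
\end{align}
\end{lemma}

\begin{proof}
For an ordering $\sigma$ of $\{1,2,3\}$, let $\Lambda_\sigma$ be the algebra generated by $\xi_1,\xi_2,\xi_3$ with
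$\xi_\alpha^2=0$, and $\xi_\beta\xi_\alpha=-q\xi_\alpha\xi_\beta$ whenever $\alpha$ precedes $\beta$.
Identify $v_a\otimes v_b\otimes v_c$ with the product of $\xi_1^a,\xi_2^b,\xi_3^c$ in the order $\sigma$.
Suppose that $\alpha$ immediately precedes $\beta$.
Let $\gamma$ be the third index and $\sigma'$ the ordering with $\alpha,\beta$ exchanged.
In $\qw\otimes\Lambda_{\sigma'}$ set
\[
\eta_\alpha=uX\xi_\alpha+Y\xi_\beta,\qquad \eta_\beta=Z\xi_\alpha-qtX\xi_\beta,\qquad \eta_\gamma=r\xi_\gamma.
\]
The four relations (\ref{xyz}) say that $\eta_\alpha^2=\eta_\beta^2=0$,
$\eta_\beta\eta_\alpha=rs\,\xi_\alpha\xi_\beta$ and $\eta_\alpha\eta_\beta=rs\,\xi_\beta\xi_\alpha$.
Also, $\xi_\gamma$ has the same commutation rule with $\xi_\alpha$ as with $\xi_\beta$.
Hence $\xi\mapsto\eta$ is an algebra homomorphism $\Lambda_\sigma\to\qw\otimes\Lambda_{\sigma'}$.
In degree $n$ it equals $r^{n-1}\LL$ acting on the components $\alpha,\beta$.

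Compose these maps along $123\to213\to231\to321$ and along $123\to132\to312\to321$.
We get homomorphisms $\psi,\tilde\psi:\Lambda_{123}\to\qw^{\otimes3}\otimes\Lambda_{321}$,
which in degree $n$ are $\rho^{n-1}$ times the two triple products in (\ref{rlll}).
The elements $\zeta$ with $R\psi(\zeta)=\tilde\psi(\zeta)R$ form a subalgebra, which proves the first claim.
The identity (\ref{minor}) is the coefficient of $\xi_2\xi_1$ in $\psi(\xi_\beta)\psi(\xi_3)=\psi(\xi_\beta\xi_3)$.
The identity (\ref{lap}) is that of $\xi_3\xi_2\xi_1$ in $\psi(\xi_2\xi_3)\psi(\xi_\beta)=\psi(\xi_2\xi_3\xi_\beta)$,
divided by $\rho$. The same applies to $\tilde\psi$.
\end{proof}

By the {\em reflection} we mean the exchange of the legs $1$ and $3$, combined with $t\leftrightarrow u$ on every leg.
It sends $w$ to $w^{-1}$ and $\mu$ to $\mu^{-1}$.
By (\ref{M}), it takes the equation $\partial M_{\alpha\beta}=0$ to $\partial M_{4-\beta,4-\alpha}=0$.
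So by Lemma \ref{le:ext}, $R^{a,b,c}_{i,j,k}\mapsto R^{c,b,a}_{k,j,i}$ identifies the solutions of type ABC
with those of type CBA with reflected parameters.
The types ZXX, ZZO and ZOO therefore need no separate treatment.

\subsection{Reduction to three-term relations}

Consider the system
\begin{align}
X_1X_2R&=RX_1X_2,\qquad X_2X_3R=RX_2X_3,\label{K}\\
r_2\,Z_1Z_3R&=r_1r_3\,RZ_2+qu_1t_3\,X_1Z_2X_3R,\label{R1}\\
t_2\,Z_1X_2RZ_3&=r_3t_1\,RX_1Z_2+qs_1t_3\,Z_2RX_3,\label{R2}\\
s_2\,RZ_1Z_3&=s_1s_3\,Z_2R+qt_1u_3\,RX_1Z_2X_3,\label{R3}\\
u_2\,X_2Z_3RZ_1&=qs_3u_1\,Z_2RX_1+r_1u_3\,RZ_2X_3.\label{R4}
\end{align}
The reflection preserves it, exchanging (\ref{R2}) and (\ref{R4}).

\begin{proposition}\label{pr:red}
The relation (\ref{rlll}) implies (\ref{K})--(\ref{R4}). The converse holds if no leg has type O.
\end{proposition}

\begin{proof}
The relations (\ref{K}), (\ref{R1}) and (\ref{R3}) say that $\partial$ kills $M_{11},M_{33},N_{11},M_{13}$ and $N_{31}$.
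From (\ref{xyz}) and (\ref{N}),
\[
N_{32}Z_1=qu_1N_{31}X_1+r_1s_1u_3Z_2X_3.
\]
So when $\partial N_{31}=0$, the relation (\ref{R4}) is the same as $(\partial N_{32})Z_1=0$.
By reflection, (\ref{R2}) is then the same as $(\partial N_{21})Z_3=0$. This proves the first claim.

Now assume (\ref{K})--(\ref{R4}) and that no leg has type O.
All $X_\nu,Z_\nu$ are invertible. Hence $\partial N_{21}=\partial N_{32}=0$,
and the monomials $M_{13},\tN_{21},\tN_{31}$ can be cancelled.
Apply the Leibniz rule $RAB-\tilde A\tilde BR=(\partial A)B+\tilde A\,\partial B$ to (\ref{lap}):
\begin{align}\label{dlap}
\tN_{11}\,\partial M_{1\beta}-q\tN_{21}\,\partial M_{2\beta}+q^2\tN_{31}\,\partial M_{3\beta}=0.
\end{align}
The case $\beta=3$ gives $\partial M_{23}=0$, and by reflection $\partial M_{12}=0$.
For $\beta=1,2$, the same rule applied to (\ref{minor}) now gives $(\partial M_{2\beta})M_{13}=0$.
So $\partial M_{2\beta}=0$, and then $\partial M_{3\beta}=0$ by (\ref{dlap}).
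Thus $\partial M=0$, and Lemma \ref{le:ext} finishes the proof.
\end{proof}

\section{Solutions for $L=L^Z$ and $L^X$}\label{sec:ZX}

The parameters in the three theorems of this section are generic.
The only tool is that, for $yy'\neq1$,
\begin{align}\label{two}
f=g+yg'=y'g+g'\quad\Longleftrightarrow\quad g=\frac{1-y}{1-yy'}\,f,\quad g'=\frac{1-y'}{1-yy'}\,f.
\end{align}
For instance, take generic $y,y'$ and either sign. By (\ref{two}), the {\em $q$-Pascal rules}
\begin{align}\label{pas}
f(l,n)=f(l\pm1,n)+yp^lf(l,n\pm1)=y'p^nf(l\pm1,n)+f(l,n\pm1)\qquad(l,n\in\Z)
\end{align}
have a one dimensional solution space, spanned by
\[
B^+_{y,y'}(l,n)=\frac{(y)_l(y')_n}{(yy')_{l+n}},\qquad\text{respectively}\qquad
B^-_{y,y'}(l,n)=\frac{(pyy')_{l+n}}{(py)_l(py')_n}.
\]

\subsection{ZZZ type}

Let $\Phi_n(z)$ be nonzero with $\Phi_{n+2}(z)=(1-zq^n)\Phi_n(z)$,
for example $1/(zq^n;q^2)_\infty$ when $|q|<1$. With a fixed choice of square roots, put
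\begin{gather}
R^{a,b,c}_{i,j,k}=q^{\varphi}
\Bigl(\frac{r_2}{u_1t_3}\Bigr)^{\frac{d_1}2}
\Bigl(\frac{s_2}{t_1u_3}\Bigr)^{\frac{d_2}2}
\Bigl(\frac{t_2}{s_1t_3}\Bigr)^{\frac{d_3}2}
\Bigl(\frac{u_2}{s_3u_1}\Bigr)^{\frac{d_4}2}
\frac{\Phi_{d_2}(\frac{s_1s_3}{s_2})\,\Phi_{d_3}(y)\,\Phi_{d_4}(y')}
{\Phi_{-d_1}(\frac{q^2r_1r_3}{r_2})\,\Phi_{d_3+d_4}(yy')},\label{zzz}\\
d_1=a+c-j,\quad d_2=b-i-k,\quad d_3=-a-b+c+i+j-k,\quad d_4=a-b-c-i+j+k,\notag\\
\varphi=\tfrac14\bigl((d_1-d_2)(d_1+d_2+d_3+d_4)+d_3d_4\bigr)-d_1,\qquad
y=\frac{r_3w_2}{s_3w_1},\quad y'=\frac{r_1w_3}{s_1w_2}.\notag
\end{gather}

\begin{theorem}\label{th:zzz}
The solution space of type ZZZ is four dimensional.
The restrictions of (\ref{zzz}) to the four sectors $(d_1,d_2)\bmod 2$ form a basis.
\end{theorem}

\begin{proof}
The relations (\ref{K}) say that $R$ is unchanged when $a,b,i,j$, or $b,c,j,k$, are all raised by $1$.
Equivalently, $R$ is a function of $d\in\Z^4$, which is subject only to $d_3\equiv d_4\equiv d_1+d_2\bmod2$.
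Let $T_\nu$ raise $d_\nu$ by $2$. These shifts and their inverses act transitively on each sector.
By (\ref{dic}), the relations (\ref{R1}), (\ref{R3}), and the relations (\ref{R2}), (\ref{R4}) with $b$ lowered by $1$, read
\begin{align*}
q^{b+1}u_1t_3\,T_1R&=(q^{a+c}r_2-q^jr_1r_3)R, & q^{a+k}t_2R&=q^bs_1t_3\,T_3R+q^jr_3t_1\,T_4R,\\
q^{j+1}t_1u_3\,T_2R&=(q^{i+k}s_2-q^bs_1s_3)R, & q^{c+i}u_2R&=q^jr_1u_3\,T_3R+q^bs_3u_1\,T_4R.
\end{align*}
By (\ref{two}), the right column is equivalent to
\[
T_3R=q^{a+k-b}\frac{t_2}{s_1t_3}\,\frac{1-yq^{d_3}}{1-yy'q^{d_3+d_4}}R,\qquad
T_4R=q^{c+i-b}\frac{u_2}{s_3u_1}\,\frac{1-y'q^{d_4}}{1-yy'q^{d_3+d_4}}R.
\]
So the system just prescribes the four ratios $T_\nu R/R$.
They are the ratios of (\ref{zzz}), because $T_1,\dots,T_4$ increase $\varphi$ by
$a+c-b-1$, $i+k-j-1$, $a+k-b$ and $c+i-b$.
\end{proof}

\subsection{XXZ type}

From now on, $T_\nu$ raises the coordinate $x_\nu$ of $x\in\Z^4$ by $1$, and
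\[
\omega(x)=\Bigl(\frac{r_2}{r_1r_3}\Bigr)^{x_1}\Bigl(\frac{t_2}{s_1t_3}\Bigr)^{x_2}
\Bigl(\frac{s_1s_3}{s_2}\Bigr)^{x_3}\Bigl(\frac{r_1u_3}{u_2}\Bigr)^{x_4}.
\]
Fix $h\in\Z$. In the sector $a-c+j+k\equiv h\bmod2$, the indices with $a+b=i+j$ are parametrized by
\begin{align}\label{cx}
(a,\,b,\,i,\,j,\,k-c)=(x_1+x_2,\ x_3-x_2,\ x_3+x_4,\ x_1-x_4,\ x_4-x_2+h).
\end{align}
To a function $S$ on $\Z^4$ we attach the matrix supported in this sector with the elements
\begin{align}\label{xxz}
R^{a,b,c}_{i,j,k}=\delta^{a+b}_{i+j}\,q^{cj-bk}\,\omega(x)\,S(x).
\end{align}
Put
\[
z_1=\frac{q^hu_1t_2}{r_2s_1},\quad z_2=\frac{q^{-h}r_2t_1}{r_1t_2},\quad
z_3=\frac{q^{-h}t_1u_2}{r_1s_2},\quad z_4=\frac{q^hs_2u_1}{s_1u_2},
\qquad\text{so that}\quad z_1z_2=z_3z_4=\frac{t_1u_1}{r_1s_1}.
\]

\begin{theorem}\label{th:xxz}
The solution space of type XXZ is two dimensional. A basis is given by (\ref{xxz}) with $h=0,1$ and
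\begin{align}\label{BB}
S(x)=B^+_{pz_1,z_2}(x_1,x_2)\,B^-_{z_3,z_4}(x_3,x_4).
\end{align}
\end{theorem}

\begin{proof}
The relations (\ref{K}) read $(q^{a+b}-q^{i+j})R=0$ and $q^bR^{c+1}=q^jR_{k-1}$.
They say that $R$ has the form (\ref{xxz}) in each sector.
Raise $a$ by $1$ in (\ref{R1}), (\ref{R2}) and lower $i$ by $1$ in (\ref{R3}), (\ref{R4}):
\begin{align*}
q^cr_2R&=r_1r_3R^{a+1}_{j+1}+q^{a+2}u_1t_3R^{a+1,b-1,c+1}, &
q^{b+k}t_2R&=q^ir_3t_1R^{a+1}_{j+1}+qs_1t_3R^{a+1,b-1}_{k-1},\\
q^ks_2R&=s_1s_3R^{b-1}_{i-1}+q^it_1u_3R_{i-1,j+1,k-1}, &
q^{b+c}u_2R&=q^is_3u_1R^{b-1}_{i-1}+r_1u_3R_{i-1,j+1,k-1}.
\end{align*}
Each of these stays in one sector. By (\ref{cx}) and (\ref{xxz}) they become
\begin{equation}\label{SS}
\begin{aligned}
S&=T_1S+z_1p^{x_1+1}T_2S, & S&=z_2p^{x_2}T_1S+T_2S,\\
S&=T_3^{-1}S+z_3p^{x_3}T_4^{-1}S,\qquad & S&=z_4p^{x_4}T_3^{-1}S+T_4^{-1}S.
\end{aligned}
\end{equation}
These are the rules (\ref{pas}) in $(x_1,x_2)$ and, separately, in $(x_3,x_4)$.
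\end{proof}

\subsection{XZX type}

In the sector $-b+i+j+k\equiv h\bmod2$, parametrize the indices with $a-c=i-k$ by
\begin{align}\label{cy}
(a,\,c,\,i,\,k,\,j-b)=(x_1+x_2,\ x_1-x_4,\ x_3+x_4,\ x_3-x_2,\ x_2-x_4+h),
\end{align}
and consider the matrix supported there with the elements
\begin{align}\label{xzx}
R^{a,b,c}_{i,j,k}=\delta^{a-c}_{i-k}\,q^{bk-cj}\,\omega(x)\,S(x).
\end{align}
Put
\[
y_1=-q^{3-h}\frac{u_1t_3}{r_1r_3},\quad y_2=-q^{1+h}\frac{r_3t_1}{s_1t_3},\quad
y_3=-q^{1+h}\frac{t_1u_3}{s_1s_3},\quad y_4=-q^{1-h}\frac{s_3u_1}{r_1u_3}.
\]

\begin{theorem}\label{th:xzx}
The solution space of type XZX is two dimensional. A basis is given by (\ref{xzx}) with $h=0,1$ and
\begin{align}\label{yy}
S(x)=\frac{(y_3)_{x_3}(y_4)_{x_4}}{(y_1)_{x_1}(y_2)_{x_2}}.
\end{align}
\end{theorem}

\begin{proof}
The relations (\ref{K}) read $q^aR^{b+1}=q^iR_{j-1}$ and $q^cR^{b+1}=q^kR_{j-1}$.
They say that $R$ has the form (\ref{xzx}) in each sector. The relations (\ref{R1})--(\ref{R4}) are
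\begin{align*}
r_2R^{a-1,c-1}&=(q^jr_1r_3+q^{a+b+c+1}u_1t_3)R, &
t_2R^{a-1,b+1}_{k+1}&=(q^{b+k+1}s_1t_3+q^{i+j}r_3t_1)R,\\
s_2R_{i+1,k+1}&=(q^bs_1s_3+q^{i+j+k+1}t_1u_3)R, &
u_2R^{b+1,c-1}_{i+1}&=(q^{j+k}r_1u_3+q^{b+i+1}s_3u_1)R.
\end{align*}
That is, $T_\nu^{-1}S=(1-y_\nu p^{x_\nu-1})S$ for $\nu=1,2$, and $T_\nu S=(1-y_\nu p^{x_\nu})S$ for $\nu=3,4$.
\end{proof}

\begin{remark}
In these three types, each of the original 18 equations involves a single sector.
For $\partial M=0$ this is seen from (\ref{dic}) and (\ref{M}).
It follows for $\partial N=0$, since $Y$ and $Z$ shift an index by amounts of the same parity.
\end{remark}

\section{Solutions for $L=L^Z$ and $L^O$}\label{sec:ZO}

No genericity is needed in this section. We abbreviate $m=k-c$.

\subsection{Uniqueness}

\begin{proposition}\label{pr:uni}
For the types OZZ, OOZ, OZO, OOO and ZOZ, the solution space has dimension at most one.
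It is zero for OOZ unless $\mu_1/\mu_2\in q^{\Z}$, and for OZO unless $-\mu_1/\mu_3\in q^{\Z}$.
\end{proposition}

\begin{proof}
Suppose that leg 1 has type O, and split $R$ into blocks $R^a_i$ acting on the legs $2,3$.
The equation $\partial M_{21}=0$ expresses $R^{a+1}_0$ through $R^a_0$,
and $\partial M_{12}=0$ expresses $R^a_{i+1}$ through $R^a_i$ and $R^{a-1}_i$.
So $G=R^0_0$ determines $R$.
By (\ref{K}), $G$ commutes with $X_2$ and $X_3$.
Hence it is diagonal on a leg of type O, and depends only on the difference of the two indices on a leg of type Z.
At $a=i=0$, the equations (\ref{R1}) and $\partial N_{32}=0$ give
\[
r_3\,GZ_2=-q\mu_1t_3\,Z_2X_3G,\qquad s_2\mu_1\,GZ_3=u_2\,X_2Z_3G.
\]
For OZZ these are first order recursions in $k-c$ and $j-b$, and for OOO in $j$ and $k$.
For OOZ the second confines $G$ to $\mu_1q^k=\mu_2q^{j+c}$, and the first is a first order recursion in $j$.
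For OZO the first confines $G$ to $\mu_3q^j=-\mu_1q^{b+k+1}$, and the second is a first order recursion in $k$.
In each case one element determines $G$, and the two conditions on the $\mu$'s follow.

For ZOZ use the blocks $R^b_j$ acting on the legs $1,3$.
In the same way, $\partial M_{31}=\partial M_{13}=0$ show that $G=R^0_0$ determines $R$, and $G$ commutes with $X_1,X_3$.
At $b=j=0$, (\ref{R1}) gives $r_1r_3R^0_1=Z_1Z_3G$, and then (\ref{R2}), (\ref{R4}) become
\[
r_1\,GZ_3=\mu_2t_1\,Z_3GX_1,\qquad \mu_2r_3\,GZ_1=u_3\,Z_1GX_3.
\]
These are first order recursions in $a-i$ and $k-c$.
\end{proof}

\subsection{Restriction and Fourier transformation}

It remains to produce one nonzero solution of each type. We use two operations.

\smallskip
{\em Restriction.}
Let some legs of type X be at the oscillator point.
Since $X,Y,Z$ preserve $F_+$, the equations whose lower indices on these legs are nonnegative
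involve only elements of $R$ with the same property.
Suppose that these equations hold, and that these elements vanish whenever an upper index on one of those legs is negative.
Then they form a solution in which those legs have type O.

\smallskip
{\em Fourier transformation.}
Let $\hat R$ be a solution with a leg of type X having parameters $(r,s,\lambda t,\lambda u)$ and indices $a',i'$.
Suppose that, for fixed indices on the other legs, $\hat R^{a'}_{i'}\ne0$ for only finitely many $(a',i')$. Put
\begin{align}\label{ft}
R^a_i=\lambda^{a-i}\sum_{a',i'}q^{aa'-ii'}\hat R^{a'}_{i'}.
\end{align}
By (\ref{dic}), this map turns left and right multiplication by $\pi_X(\lambda X),\pi_X(Z)$ into that by $\pi_Z(X),\pi_Z(Z)$.
So $R$ is a solution in which the leg has type Z and parameters $(r,s,t,u)$.

\smallskip
We apply them to special values of (\ref{BB}).
Put $[z]_n=(pz)_n/(p)_n$ for $n\ge0$ and $[z]_n=0$ for $n<0$.
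This is a polynomial in $z$, and $[p^n]_l=\qb{l+n}{l}$ whenever $l+n\ge0$.
From $(1/z)_n=(-z)^{-n}q^{n(n-1)}/(pz)_{-n}$ we get, for generic $z$,
\begin{equation}\label{deg}
\begin{gathered}
B^+_{pz,1/z}(l,n)=(-z)^{-n}q^{n(n-1)}[zp^{-n}]_{l+n},\qquad
B^+_{pz,1}(l,n)=(-1)^nq^{n(n-1)}[zp^{l+n}]_{-n},\\
B^-_{1,z}(l,n)=[zp^n]_l.
\end{gathered}
\end{equation}
The right sides are Laurent polynomials in $z$, so they obey (\ref{pas}) for every $z\neq0$.
Neither Proposition \ref{pr:red} nor the derivation of (\ref{SS}) used genericity.
Hence (\ref{xxz}) and (\ref{BB}) still give a solution of type XXZ with these values.

In particular, let leg 1 be at the oscillator point and let $z_4=1$. Then $z_3=1$ and $z_2=1/z_1$.
The first formula in (\ref{deg}) shows that the solution vanishes for $a<0$.
By restriction we get a solution of type OXZ, namely (\ref{xxz}) with
\begin{align}\label{oxz}
S(x)=(-z_1)^{-x_2}q^{x_2(x_2-1)}\,[z_1p^{-x_2}]_a\,\qb{i}{x_3}.
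\end{align}

\subsection{OZZ type}

With $\mu=\mu_1$, $z=\mu^2s_2/(r_2w_2)$ and $y=r_3w_3/(\mu^2s_3)$, put
\begin{equation}\label{ozz}
\begin{split}
R^{a,b,c}_{i,j,k}={}&\Bigl(\frac{r_2}{r_3}\Bigr)^a\Bigl(\frac{s_3}{s_2}\Bigr)^i
\Bigl(\frac{\mu s_2}{u_2}\Bigr)^{b-j}\Bigl(-\frac{\mu t_3}{r_3}\Bigr)^m q^{a(c-j)+i(b-k)+m(b-j+1)}\\
&\times\sum_{n=0}^i(-y)^nq^{n(n+2j-2b-1)}\qb{i}{n}[zp^{m-n}]_a.
\end{split}
\end{equation}

\begin{theorem}\label{th:ozz}
The solutions of type OZZ are the multiples of (\ref{ozz}).
\end{theorem}

\begin{proof}
Take $h=0$, and give leg 2 the parameters $(r_2,s_2,\lambda t_2,\lambda u_2)$ with $\lambda=\mu s_2/u_2$.
Then $z_4=1$ and $z_1=z$. For fixed $a,i,c,k$, the solution (\ref{oxz}) is supported on
\[
x=(a+m-n,\ n-m,\ i-n,\ n),\qquad 0\le n\le i,
\]
where leg 2 has the indices $b'=i+m-2n$ and $j'=a+m-2n$. Apply (\ref{ft}) to this leg. We have
\begin{gather*}
\omega(x)(-z)^{-x_2}=(r_2/r_3)^a(s_3/s_2)^i(-\mu t_3/r_3)^m(-y)^n,\\
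(b-k)b'+(c-j)j'+x_2(x_2-1)=a(c-j)+i(b-k)+m(b-j+1)+n(n+2j-2b-1),
\end{gather*}
so the result is (\ref{ozz}). It is nonzero, as $R^{0,0,0}_{0,0,0}=1$.
\end{proof}

\subsection{ZOZ type}

With $\mu=\mu_2$, $z=r_1w_1/(\mu^2s_1)$ and $y=\mu^2r_3/(s_3w_3)$, put
\begin{equation}\label{zoz}
\begin{split}
R^{a,b,c}_{i,j,k}={}&\frac{(s_1s_3)^b}{(r_1r_3)^j}\Bigl(\frac{r_1}{\mu t_1}\Bigr)^{a-i}
\Bigl(\frac{u_3}{\mu r_3}\Bigr)^m q^{j(a+c)-b(i+k)+m(a-i)}\\
&\times\sum_{n=0}^b(-y)^nq^{n(n+2i-2a+1)}\,[zp^{j+m-2n}]_n\,[zp^{m-n}]_{b-n}.
\end{split}
\end{equation}

\begin{theorem}\label{th:zoz}
The solutions of type ZOZ are the multiples of (\ref{zoz}).
\end{theorem}

\begin{proof}
In type XXZ take $h=0$, put leg 2 at the oscillator point, and give leg 1 the parameters
$(r_1,s_1,\lambda t_1,\lambda u_1)$ with $\lambda=r_1/(\mu t_1)$.
Then $z_2=z_3=1$ and $z_1=z_4=z$. By (\ref{deg}), for fixed $b,j,c,k$ the solution is supported on
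\[
x=(j+m-n,\ -n,\ b-n,\ m-n),\qquad 0\le n\le b,
\]
where $S=(-1)^nq^{n(n+1)}[zp^{j+m-2n}]_n[zp^{m-n}]_{b-n}$.
It vanishes for $b<0$, so it restricts to type XOZ.
Apply (\ref{ft}) to leg 1, whose indices are $a'=j+m-2n$ and $i'=b+m-2n$. Since
\[
(-1)^n\omega(x)=(s_1s_3)^b(r_1r_3)^{-j}\bigl(u_3/(\mu r_3)\bigr)^m(-y)^n,
\]
the result is (\ref{zoz}). Again $R^{0,0,0}_{0,0,0}=1$.
\end{proof}

\subsection{OOZ type}

For $d\in\Z$, consider (\ref{xxz}) with
\begin{align}\label{ooz}
h=-d,\qquad S(x)=(-1)^{x_2}q^{x_2(x_2-1)}\qb{x_1}{a}\qb{i}{x_3}.
\end{align}

\begin{theorem}\label{th:ooz}
Type OOZ has a nonzero solution exactly when $\mu_1/\mu_2=q^d$ for some $d\in\Z$.
The solutions are then the multiples of the matrix given by (\ref{xxz}) and (\ref{ooz}).
\end{theorem}

\begin{proof}
Put the legs $1,2$ at the oscillator points with $\mu_1=q^d\mu_2$, and take $h=-d$.
Then all $z_\nu$ equal $1$, so (\ref{oxz}) is a solution of type OXZ.
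Consider a nonzero element with $j\ge0$. The binomial forces $x_3,x_4\ge0$.
Hence $x_1=j+x_4\ge0$ and $[p^{-x_2}]_a=\qb{x_1}{a}$, which forces $x_2\le0$.
Thus $b=x_3-x_2\ge0$, and restriction gives (\ref{ooz}). It is nonzero, as $S(0)=1$.
\end{proof}

\subsection{OZO type}

For $d\in\Z$, consider (\ref{xzx}) with
\begin{align}\label{ozo}
h=d+1,\qquad S(x)=\frac{(p^{x_2+1})_k\,(1)_{x_4}}{(p)_{x_1}}.
\end{align}

\begin{theorem}\label{th:ozo}
Type OZO has a nonzero solution exactly when $-\mu_1/\mu_3=q^d$ for some $d\in\Z$.
The solutions are then the multiples of the matrix given by (\ref{xzx}) and (\ref{ozo}).
\end{theorem}

\begin{proof}
In type XZX take $h=d+1$, and put the legs $1,3$ at the oscillator points with $z=-q^d\mu_3/\mu_1$ generic.
The solution (\ref{yy}) becomes $S=(zp^{x_2+1})_k(1/z)_{x_4}/(p/z)_{x_1}$.
The elements with $i,k\ge0$ are regular at $z=1$, where they equal (\ref{ozo}).
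So the equations with $i,k\ge0$ hold at $z=1$.
If such an element is nonzero, then $x_1\ge0\ge x_4$.
Hence $x_2+k=i-x_4\ge0$, and the factor $(p^{x_2+1})_k$ forces $x_2\ge0$.
By (\ref{cy}) we get $a,c\ge0$, so restriction applies. Again $S(0)=1$.
\end{proof}

\subsection{OOO type}

Put
\begin{align}\label{ooo}
R^{a,b,c}_{i,j,k}=\delta^{a+b}_{i+j}\delta^{b+c}_{j+k}
\Bigl(\frac{\mu_3}{\mu_2}\Bigr)^i\Bigl(-\frac{\mu_1}{\mu_3}\Bigr)^b\Bigl(\frac{\mu_2}{\mu_1}\Bigr)^k q^{ik+b(k-i+1)}
\sum_{n=0}^i(-1)^nq^{n(n-1-2k)}\qb{a+b-n}{a}\qb{i}{n}.
\end{align}

\begin{theorem}\label{th:ooo}
The solutions of type OOO are the multiples of (\ref{ooo}).
\end{theorem}

\begin{proof}
Each equation for (\ref{ooo}) is a Laurent polynomial identity in $\mu_1$, so we may assume $\mu_1=q^d\mu_2$ with $d\in\Z$.
Take the solution (\ref{ooz}) with $(r_3,s_3,t_3,u_3)=(1,1,\mu_3^{-1},\mu_3)$, and write $n=x_3$.
For fixed $a,b,i,j$ it acts on leg 3 as the image under $\pi_Z$ of
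\[
\delta^{a+b}_{i+j}\Bigl(\frac{\mu_3}{\mu_2}\Bigr)^{i-b}\sum_{n=0}^i(-1)^{b-n}q^{(b-n)(b-n+1)}
\qb{a+b-n}{a}\qb{i}{n}\,Z^jX^{b+i-2n-d}Z^{-b}\in\qw.
\]
As $\pi_Z$ is faithful, applying $\pi_X$ instead gives a solution $R$ of type OOX.
Since $\langle c|\pi_X(Z^jX^lZ^{-b})|k\rangle=\delta^{b+c}_{j+k}\,q^{l(k-b)}$, its elements are (\ref{ooo}).
It fixes $|0,0,0\rangle$. This vector generates $F_+^{\otimes3}$ under $M_{12},M_{13},M_{23}$,
and the entries of $\tM$ preserve $F_+^{\otimes3}$.
Hence $R$ preserves $F_+^{\otimes3}$, and restriction applies.
\end{proof}

\section{Discussion}\label{sec:dis}

Table \ref{tab} collects the results. They make up the main result of \cite{KMY}.

\begin{table}[ht]
\begin{tabular}{c|c|c|c|l}
type & reflection & dimension & formula & origin\\ \hline
ZZZ & & 4 & (\ref{zzz}) & two recursions and (\ref{two})\\
XXZ & ZXX & 2 & (\ref{BB}) & two pairs of $q$-Pascal rules\\
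XZX & & 2 & (\ref{yy}) & four recursions\\ \hline
OZZ & ZZO & 1 & (\ref{ozz}) & XXZ, Fourier transformed on leg 2\\
ZOZ & & 1 & (\ref{zoz}) & XXZ, Fourier transformed on leg 1\\
OOZ & ZOO & $1^*$ & (\ref{ooz}) & XXZ, restricted\\
OZO & & $1^*$ & (\ref{ozo}) & XZX, restricted\\
OOO & & 1 & (\ref{ooo}) & OOZ, with $\pi_X$ on leg 3
\end{tabular}
\medskip
\caption{The solution spaces. The dimension $1^*$ drops to $0$ unless
$\mu_1/\mu_2$ (OOZ), $\mu_3/\mu_2$ (ZOO) or $-\mu_1/\mu_3$ (OZO) lies in $q^{\Z}$.}
\label{tab}
\end{table}

To compare the formulas with those of \cite{KMY}, substitute $u=tw$.
The integer $g$ used there is our $x_1$ for XXZ and our $x_3$ for XZX.
The pair $(e,f)$ is $(x_1,x_3)$ for OOZ and $(x_3,x_1)$ for OZO.
The hypergeometric forms arise on factoring out the term $n=0$. For example, the identities
\[
(-1)^nq^{n(n-1)}\qb{i}{n}=p^{in}\frac{(p^{-i})_n}{(p)_n},\qquad
\frac{[zp^{-n}]_a}{[z]_a}=p^{-an}\frac{(1/z)_n}{(p^{-a}/z)_n}
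\]
turn the sums in (\ref{ozz}) and (\ref{ooo}) into
\[
[zp^m]_a\;{}_2\phi_1\Bigl({p^{-i},\,p^{-m}/z\atop p^{-m-a}/z};p,\,yp^{i+j-a-b}\Bigr)
\quad\text{and}\quad
\qb{a+b}{a}\,{}_2\phi_1\Bigl({p^{-b},\,p^{-i}\atop p^{-a-b}};p,\,p^{-c}\Bigr).
\]
The proof also explains where the series come from.
Up to monomials, the summands for OZZ, ZOZ and OOO are all special values of the single product (\ref{BB}).

Proposition \ref{pr:red} applies as well to the types ZZX, XZZ, ZXZ and XXX, which were left aside in \cite{KMY}.
We do not treat these types here, nor the conjecture of \cite{KMY} on $RRRR=RRRR$.

\end{document}
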